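\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\wh}{\widehat}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\ev}{\mathbf{E}}

\begin{document}

\title[Triangle-free binary matroids]{The largest triangle-free binary matroids with critical number at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroids, critical number, caps}

\begin{abstract}
We determine, for every $r\ge 7$, the maximum size of a simple triangle-free rank-$r$ binary matroid with critical number at least $3$. The maximum is $29\cdot 2^{r-7}$ when $r\le 72$; for larger $r$ it is given by an explicit formula and has density $\tfrac14-(1+o(1))/\sqrt{8\pi r}$. The extremal matroid is unique in each rank. We solve the same problem for $\PG(t-1,2)$-free matroids with critical number at least $t+1$. We also show, for small $\eps>0$, that a simple rank-$r$ binary matroid of density $\tfrac14+\eps$ and critical number at least $3$ has an element in more than $(\eps-\eps^2)2^r$ triangles, which is optimal apart from the term $\eps^2$.
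\end{abstract}

\maketitle

\section{Introduction}

Regard a simple rank-$r$ binary matroid $M$ as a set of nonzero vectors that spans $\GF(2)^r$. Its \emph{critical number} $\chi(M)$ is the least codimension of a subspace containing no element of $M$, and $M$ is \emph{triangle-free} when no three of its elements sum to zero. For integers $m\ge 3$ and $r\ge 7$, let
\[
\delta_m=\frac{\binom{2m}{m}-4m-2}{4^{m+1}},\qquad
m(r)=\begin{cases}3&\text{if } r\le 72,\\ \lfloor (r-1)/2\rfloor&\text{if } r\ge 73.\end{cases}
\]
We prove a density bound, and show that it is exact in every rank.

\begin{theorem}\label{upper}
For each $r\ge 7$, every simple triangle-free rank-$r$ binary matroid $M$ with $|M|>\left(\tfrac14-\delta_{m(r)}\right)2^r$ has $\chi(M)\le 2$.
\end{theorem}

\begin{theorem}\label{lower}
For each $r\ge 7$ there is, up to isomorphism, exactly one simple triangle-free rank-$r$ binary matroid $M$ with $|M|=\left(\tfrac14-\delta_{m(r)}\right)2^r$ and $\chi(M)\ge 3$.
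\end{theorem}

Thus the greatest density at which critical number $3$ occurs is always less than $\tfrac14$. It equals $\tfrac{29}{128}$ up to rank $72$ and then climbs towards $\tfrac14$, the gap being asymptotic to $1/\sqrt{8\pi r}$.

Geelen and Nelson~[\ref{gn}] proved that triangle-free binary matroids of density $\tfrac14+\eps$ have bounded critical number, with a bound of tower type, and that this fails at density $\tfrac14-\eps$. They conjectured that density greater than $\tfrac14$ forces $\chi(M)\le 2$. As Tidor~[\ref{tidor}] points out, that statement is a theorem of Bruen and Wehlau~[\ref{bw}, Theorem~3.16], which rests on the description of large caps by Davydov and Tombak~[\ref{dt}]; see also~[\ref{cgn}]. To our knowledge it was the best bound available. Our proof of Theorem~\ref{upper} uses neither that description nor a regularity lemma. The extremal matroids in Theorem~\ref{lower} come from the construction in~[\ref{gn}], which is a variant of the niveau sets discussed in~[\ref{green}].

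For triangle-free graphs on $n$ vertices, minimum degree above $\tfrac25n$ forces chromatic number at most $2$~[\ref{aes}], minimum degree above $\tfrac{10}{29}n$ forces chromatic number at most $3$~[\ref{jin}], and both constants are sharp. The matroid version of the first result says that density above $\tfrac5{16}$ forces $\chi(M)\le1$; see Theorem~\ref{gs}. Theorem~\ref{upper} is the sharp version of the next step.

\subsection*{Projective geometries}
Call a matroid \emph{$N$-free} if it has no $N$-restriction. Settling another conjecture from~[\ref{gn}], Tidor~[\ref{tidor}] showed that $\PG(t-1,2)$-free binary matroids of density greater than $1-3\cdot2^{-t}$ have critical number at most $t$. We obtain the exact form of this result as well.

\begin{theorem}\label{pg}
Let $t\ge2$ and $r\ge t+5$, and let $m=m(r-t+2)$. If $M$ is a simple rank-$r$ $\PG(t-1,2)$-free binary matroid with $\chi(M)\ge t+1$, then
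\[ |M|\le \left(1-(3+4\delta_m)2^{-t}\right)2^r .\]
Up to isomorphism, exactly one such matroid attains equality.
\end{theorem}

Campbell~[\ref{campbell}] showed that, above density $1-3\cdot 2^{-t}$, a $\PG(t-1,2)$-free matroid has a triangle-free flat of corank $t-2$. This reduction is not available in our range, since $M(K_5)$ shows that it already fails at that density when $t=3$.

\subsection*{Matroids with few triangles}
Geelen and Nelson derived their upper bound from a stronger statement~[\ref{gn}, Theorem~3.2]: for each $\eps>0$ there are $c$ and $\beta>0$ such that a simple rank-$r$ binary matroid of density at least $\tfrac14+\eps$ has either critical number at most $c$ or an element in at least $\beta2^r$ triangles. Their $c$ and $1/\beta$ are both of tower type. We find the optimal $c$ and, asymptotically, the optimal $\beta$.

\begin{theorem}\label{robust}
Let $0<\eps\le10^{-4}$. If $M$ is a simple rank-$r$ binary matroid with $|M|\ge\left(\tfrac14+\eps\right)2^r$, then either $\chi(M)\le2$, or some element of $M$ is in more than $(\eps-\eps^2)2^r$ triangles.
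\end{theorem}

Lemma~\ref{robustlower} shows that no $\beta>\eps$ can replace $\eps-\eps^2$, even if $2$ is replaced by an arbitrary constant.

\subsection*{Larger critical number}
We expect the construction of~[\ref{gn}] to remain asymptotically optimal for every critical number.

\begin{conjecture}\label{conj}
For each fixed $c\ge2$, the maximum size of a simple triangle-free rank-$r$ binary matroid with critical number greater than $c$ is
\[\left(\frac14-\frac{c-1+o(1)}{\sqrt{8\pi r}}\right)2^r.\]
\end{conjecture}

Theorems~\ref{upper} and~\ref{lower} give the case $c=2$; we do not prove the conjecture for any $c\ge3$. The scale $1/\sqrt r$ also appears in work of Sanders~[\ref{sanders}], who showed that $A+A$ contains a hyperplane whenever $A\subseteq\GF(2)^n$ has density greater than $\tfrac12-2^{-9}/\sqrt n$.

\section{Hyperplanes and odd circuits}\label{tools}

Throughout, $V$ is a finite vector space over $\GF(2)$ with dual $V^*$. The \emph{density} of $X\subseteq V$ is $|X|/|V|$. We apply matroid terminology~[\ref{oxley}] to subsets $X$ of $V\setminus\{0\}$ whether or not they span $V$. In particular, $\chi(X)$ is the least codimension of a subspace of $V$ disjoint from $X$. We have $\chi(X)\le\chi(X\cap H)+1$ for each hyperplane $H$ of $V$, and $\chi(X)\le1$ if and only if $X$ has no odd circuit.

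For $f\colon V\to\mathbb R$ and $\xi\in V^*$, let $\wh f(\xi)=\ev_x f(x)(-1)^{\xi(x)}$; for a set $X$ we write $\wh X$ in place of $\wh{1_X}$. We need only Parseval's identity, which gives $\sum_{\xi\ne0}\wh X(\xi)^2=\alpha(1-\alpha)$ when $X$ has density $\alpha$, and the identity
\[\ev_{x,y}f_1(x)f_2(y)f_3(x+y)=\sum_\xi\wh{f_1}(\xi)\wh{f_2}(\xi)\wh{f_3}(\xi);\]
see~[\ref{tv}, Chapter~4].

Given $X\subseteq V\setminus\{0\}$, choose a hyperplane $H$ with $|X\cap H|$ minimum and a vector $w\notin H$, and set
\[S=X\cap H,\qquad A=\{x\in H: x+w\in X\}.\]
We call $(H,S,A)$ a \emph{split} of $X$. The densities of $S$ and $A$ in $H$ are always denoted $a$ and $b$, and the Fourier transforms of $S$ and $A$ are taken in $H$. The first inequality below is a standard eigenvalue estimate.

\begin{lemma}\label{split}
Let $X\subseteq V\setminus\{0\}$ have density $\alpha>0$, let $(H,S,A)$ be a split of $X$, and let $\tau=\ev_{x,y}1_X(x)1_X(y)1_X(x+y)$. Then $a+b=2\alpha$ and
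\[b\ge\frac{\alpha-\tau/\alpha}{1-\alpha}.\]
Moreover, $|\wh A(\xi)|-\wh S(\xi)\le b-a$ for each nonzero $\xi\in H^*$.
\end{lemma}
\begin{proof}
Clearly $a+b=2\alpha$. Let $\theta=\tfrac12(b-a)$. By the choice of $H$, we have $\wh X(\xi)\ge-\theta$ for each nonzero $\xi\in V^*$. Hence
\[\tau=\sum_\xi\wh X(\xi)^3\ge\alpha^3-\theta\alpha(1-\alpha),\]
and the bound on $b=\alpha+\theta$ follows. A nonzero $\xi\in H^*$ has two extensions to $V$, at which $\wh X$ takes the values $\tfrac12(\wh S(\xi)\pm\wh A(\xi))$. Both are at least $-\theta$, which gives the last statement.
\end{proof}

We use three known extremal results. The first is due to Geelen~[\ref{geelen}].

\begin{theorem}\label{geelen}
Let $m\ge2$. If the shortest odd circuit of $X\subseteq V\setminus\{0\}$ has size $2m+1$, then $X$ has density at most $(2m+1)4^{-m}$.
\end{theorem}

The second is due to Govaerts and Storme~[\ref{gs1}]; see also~[\ref{geelen}]. It is stated there for matroids of rank at least $n+2$, and we apply it in the span of $X$.

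\begin{theorem}\label{gs}
Let $n\ge2$ and $\dim V\ge n+3$. If $X\subseteq V\setminus\{0\}$ is $\PG(n-1,2)$-free and has density greater than $1-\tfrac{11}4\cdot2^{-n}$, then $\chi(X)\le n-1$.
\end{theorem}

The third is Kleitman's diameter theorem~[\ref{kleitman}], with the case of equality as given by Frankl~[\ref{frankl}].

\begin{theorem}\label{kleit}
Let $d\ge0$ and $n\ge2d+2$. If any two elements of $A\subseteq\GF(2)^n$ are at Hamming distance at most $2d$, then $|A|\le\sum_{i\le d}\binom ni$, with equality only if $A$ is a Hamming ball of radius $d$.
\end{theorem}

Let $C$ be a circuit of size $2m+1$ with span $U$. The vectors of weight at least $2m-1$ in $\GF(2)^{2m}$ also form a spanning circuit of this size, so we can identify $U$ with $\GF(2)^{2m}$ in such a way that $C$ consists of these vectors. We always do so, and we write $B_m$ for the set of vectors in $U$ of weight at most $m-1$. A set is \emph{$C$-stable} if no two of its elements differ by an element of $C$. Let $p_m=\binom{2m}m4^{-m}$. Theorem~\ref{kleit}, with $n=2m$ and $d=m-1$, gives the following.

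\begin{lemma}\label{stable}
Let $C$ be a circuit of size $2m+1$ with span $U$. A $C$-stable subset of a coset of $U$ has at most $\tfrac12(1-p_m)|U|$ elements, with equality only if it is a translate of $B_m$.
\end{lemma}

The numbers $\delta_m$ arise by averaging the bounds of Theorem~\ref{geelen} and Lemma~\ref{stable}:
\begin{equation}\label{average}
\tfrac12\left((2m+1)4^{-m}+\tfrac12(1-p_m)\right)=\tfrac14-\delta_m .
\end{equation}

\begin{lemma}\label{delta}
For each $r\ge7$, the minimum of $\delta_m$ over $3\le m\le\tfrac12(r-1)$ is attained only at $m=m(r)$, and is at most $\tfrac3{128}$. Moreover, $\delta_m\ge1/(16\sqrt m)$ for all $m\ge4$.
\end{lemma}
\begin{proof}
We have $\delta_3=\tfrac3{128}<\tfrac{13}{256}=\delta_4$, and
\[4^{m+2}(\delta_m-\delta_{m+1})=\tfrac2{m+1}\tbinom{2m}m-12m-2,\]
which is positive for $m\ge5$. Now $4\delta_m=p_m-(4m+2)4^{-m}$, where $p_{35}=0.09502\ldots$ and $p_{36}=0.09370\ldots$, while $4\delta_3=0.09375$. Thus $\delta_{35}>\delta_3>\delta_{36}$, and the first statement follows. The second holds because $p_m\ge1/(2\sqrt m)$ and $(4m+2)4^{-m}\le1/(4\sqrt m)$ for $m\ge4$.
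\end{proof}

\section{Triangle-free binary matroids}

Suppose that $X$ is triangle-free and $\chi(X)\ge3$. In a split of $X$, the set $S$ contains an odd circuit $C$, and $A$ is $C$-stable. If the shortest such circuit has size at least $7$, then~\eqref{average} gives the bound we want. The main work is therefore to exclude circuits of size $5$.

\begin{lemma}\label{five}
Let $X\subseteq V\setminus\{0\}$ be triangle-free with density $\alpha\ge\tfrac9{40}$, and let $(H,S,A)$ be a split of $X$. Then $S$ has no circuit of size $5$.
\end{lemma}
\begin{proof}
Suppose that $C=\{c_1,\dotsc,c_5\}\subseteq S$ is a circuit, with span $U$. Since $X$ is triangle-free, both $A$ and $S$ are $C$-stable. By Lemma~\ref{stable}, a $C$-stable subset of a coset of $U$ has at most five elements, and has five only if it is a translate of $B_2$, that is, a translate of $C$. Together with Lemma~\ref{split}, this gives
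\begin{equation}\label{range}
0.29<\tfrac9{31}\le b\le\tfrac5{16},\qquad a\ge0.45-b,\qquad b>a.
\end{equation}

The space $U$ is partitioned into $\{0\}$, the set $C$, and the set $D$ of the ten sums $c_i+c_j$ with $i\ne j$. Let $\eta_i\in U^*$ take the value $0$ on $c_i$ and the value $1$ on the other four elements of $C$. Define $h\colon H\to\mathbb Z$ by $h(x)=\sum_{i=1}^5(-1)^{\eta_i(x)}$ for $x\in U$, and $h(x)=0$ otherwise. Then $h(0)=5$, while $h=-3$ on $C$ and $h=1$ on $D$.

\begin{claim}\label{pair}
If $I$ and $J$ are disjoint $C$-stable subsets of a coset of $U$, then
\[\sum_{x\in I,\,y\in J}h(x+y)\le123-15(|I|+|J|).\]
\end{claim}
\begin{proof}[Proof of claim:]
Suppose first that one of the sets has five elements. By symmetry and translation we may assume that $I=C$, so $J\subseteq D\cup\{0\}$. The sum $\sum_{x\in C}h(x+y)$ equals $-15$ when $y=0$, and equals $-3$ when $y\in D$. If $|J|\le4$, the total is thus at most $-3|J|\le48-15|J|$. If $|J|=5$, then $J=C+u$ for some $u\in U$, and $u\in C$ because $J$ is disjoint from $C$. Hence $0\in J$ and the total is $-27=123-150$.

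Now suppose that $I,J\subseteq U$ each have at most four elements. Let $\Gamma$ be the graph on $U$ in which $x$ and $y$ are adjacent when $x+y\in C$. The total equals $|I||J|-4q$, where $q$ is the number of edges of $\Gamma$ within $I\cup J$. If $|I|+|J|\le7$, this is at most $12<123-105$. So let $|I|=|J|=4$. The eigenvalues of $\Gamma$ are the sums $\sum_{c\in C}(-1)^{\eta(c)}$ for $\eta\in U^*$. Each $\eta$ is $1$ on an even number of elements of $C$, so these are at least $-3$. The indicator vector of $I\cup J$ has squared length $8$, and its projection onto the constants has squared length $4$. Therefore $2q\ge5\cdot4-3\cdot4$, and the total is at most $0<123-120$.
\end{proof}

Let $\Lambda$ be the set of all $\xi\in H^*$ whose restriction to $U$ is one of $\eta_1,\dotsc,\eta_5$. Then $0\notin\Lambda$, and
\begin{equation}\label{kernel}
\sum_{\xi\in\Lambda}(-1)^{\xi(x)}=\tfrac1{16}|H|\,h(x)\qquad\text{for all }x\in H.
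\end{equation}

\begin{claim}\label{big}
$-\sum_{\xi\in\Lambda}\wh A(\xi)^2\wh S(\xi)\ge\tfrac1{256}\,a(480b-123)$.
\end{claim}
\begin{proof}[Proof of claim:]
By~\eqref{kernel},
\[\sum_{\xi\in\Lambda}\wh A(\xi)^2\wh S(\xi)=\frac1{16|H|^2}\sum_{s\in S}\ \sum_{x\in A,\,y\in A+s}h(x+y).\]
For each $s\in S$, the sets $A$ and $A+s$ are disjoint and $C$-stable. Applying Claim~\ref{pair} in each of the $|H|/16$ cosets of $U$ in $H$, we see that the inner sum is at most $\tfrac{123}{16}|H|-30b|H|$. The claim follows since $|S|=a|H|$.
\end{proof}

\begin{claim}\label{small}
$-\sum_{\xi\in\Lambda}\wh A(\xi)^2\wh S(\xi)\le\tfrac{18}{256}(b-a)(3b+a)$.
\end{claim}
\begin{proof}[Proof of claim:]
If $I$ is a $C$-stable subset of a coset of $U$, then $\sum_{x,y\in I}h(x+y)=5|I|+|I|(|I|-1)\le9|I|$. So~\eqref{kernel} gives
\[\sum_{\xi\in\Lambda}\wh A(\xi)^2\le\tfrac9{16}b\qquad\text{and}\qquad\sum_{\xi\in\Lambda}\wh S(\xi)^2\le\tfrac9{16}a.\]
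For real $u,v\ge0$ we have
\[(u+v)(3u^2+v^2)-8u^2v=(u-v)^2(3u+v)\ge0.\]
If $\xi\in\Lambda$ and $\wh S(\xi)<0$, take $u=|\wh A(\xi)|$ and $v=-\wh S(\xi)$. Then $u+v\le b-a$ by Lemma~\ref{split}, so
\[-\wh A(\xi)^2\wh S(\xi)\le\tfrac18(b-a)\left(3\wh A(\xi)^2+\wh S(\xi)^2\right).\]
This inequality is trivial when $\wh S(\xi)\ge0$. Summing over $\Lambda$ gives the claim.
\end{proof}

Claims~\ref{big} and~\ref{small} together give
\[516ab-123a-54b^2+18a^2\le0.\]
For $b\ge0.29$ the left side increases with $a\ge0$, so by~\eqref{range} it is at least its value at $a=0.45-b$, namely $-552b^2+339b-51.705$. This concave function of $b$ exceeds $0.18$ at both $b=0.29$ and $b=\tfrac5{16}$. It is therefore positive throughout the range in~\eqref{range}, a contradiction.
\end{proof}

For $m\ge3$, let $N_m\subseteq\GF(2)\times\GF(2)^{2m}$ consist of the vectors $(0,x)$ with $x$ of weight at least $2m-1$, and the vectors $(1,x)$ with $x$ of weight at most $m-1$. This is the matroid $M_{2,2m}$ of~[\ref{gn}], provided that the first entry is not counted in the weight. For $r\ge2m+1$, let
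\[N_{m,r}=N_m\times\GF(2)^{r-2m-1}.\]
By~\eqref{average}, this set has density $\tfrac14-\delta_m$. The next result implies Theorem~\ref{upper} and the uniqueness in Theorem~\ref{lower}.

\begin{theorem}\label{main}
Let $\dim V=r\ge7$. If $X\subseteq V\setminus\{0\}$ is triangle-free, has density at least $\tfrac14-\delta_{m(r)}$, and satisfies $\chi(X)\ge3$, then some linear isomorphism maps $X$ onto $N_{m(r),r}$.
\end{theorem}
\begin{proof}
Let $\alpha$ be the density of $X$ and let $(H,S,A)$ be a split of $X$. Since $\chi(S)\ge2$, the set $S$ has an odd circuit. Let $C$ be a shortest one, with size $2m+1$ and span $U$. We have $\alpha\ge\tfrac{29}{128}>\tfrac9{40}$, so Lemma~\ref{five} gives $m\ge3$. Also $2m=\dim U\le r-1$. By Theorem~\ref{geelen} and Lemma~\ref{stable},
\[a\le(2m+1)4^{-m}\qquad\text{and}\qquad b\le\tfrac12(1-p_m),\]
so $\alpha\le\tfrac14-\delta_m$ by~\eqref{average}. Lemma~\ref{delta} now implies that $m=m(r)$ and that equality holds in both bounds.

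Write $H=U\oplus U'$. By the case of equality in Lemma~\ref{stable}, there is a function $\phi\colon U'\to U$ such that $A\cap(U+p)=p+\phi(p)+B_m$ for each $p\in U'$. Now $B_m+B_m=U\setminus C$, and $S$ is disjoint from $A+A$. Hence
\[S\cap(U+q)\subseteq q+\phi(p)+\phi(p+q)+C\qquad\text{for all }p,q\in U'.\]
As $a=(2m+1)4^{-m}$, each of these inclusions is an equality. Since $|C|$ is odd, no nonzero translation preserves $C$, so $\phi(p)+\phi(p+q)$ depends only on $q$. It follows that $\ell=\phi+\phi(0)$ is linear. The subspace $U''=\{p+\ell(p):p\in U'\}$ is a complement of $U$ in $H$, and we have $S=C+U''$ and $A=\phi(0)+B_m+U''$. With $w$ as in the definition of the split, the decomposition $V=\langle w+\phi(0)\rangle\oplus U\oplus U''$ identifies $X$ with $N_{m,r}$.
\end{proof}

\subsection*{The lower bound}
To finish the proof of Theorem~\ref{lower} we check the required properties of $N_{m,r}$. The argument is that of~[\ref{gn}]; we include it because we need it for all $m\ge3$.

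\begin{lemma}\label{construction}
For $m\ge3$ and $r\ge2m+1$, the set $N_{m,r}$ is triangle-free, has rank $r$, and has critical number at least $3$.
\end{lemma}
\begin{proof}
A triangle of $N_{m,r}$ projects to a triangle of $N_m$, and $N_{m,r}$ contains a copy of $N_m$, so it suffices to treat $N_m$. This set contains $(1,x)$ for every $x$ of weight at most $1$, so it is spanning. If two of its elements have the same first entry, then their sum has first entry $0$ and weight at most $2m-2$. Thus $N_m$ is triangle-free.

Each coset of a subspace of codimension at most $k$ in $\GF(2)^{2m}$ contains a vector of weight at most $k$, because the standard basis spans the quotient. Let $W$ be a subspace of codimension at most $2$ in $\GF(2)^{2m+1}$. If some vector in $W$ has first entry $1$, then $W$ contains a vector $(1,x)$ with $x$ of weight at most $2\le m-1$. Otherwise $W$ has codimension at most $1$ in $\{0\}\times\GF(2)^{2m}$, so it contains a vector $(0,\bfj+x)$, where $\bfj$ is the all-ones vector and $x$ has weight at most $1$. In both cases $W$ meets $N_m$.
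\end{proof}

\section{Matroids with few triangles}

The same tools apply when triangles are scarce rather than absent. Above density $\tfrac14$ we do not need Lemma~\ref{five}.

\begin{proof}[Proof of Theorem~\ref{robust}]
Let $\beta=\eps-\eps^2$, and let $X\subseteq V=\GF(2)^r$ represent $M$. Its density $\alpha$ satisfies
\begin{equation}\label{dense}
\alpha\ge\tfrac14+\eps>\tfrac14+\beta+\beta^2.
\end{equation}
Suppose that $\chi(X)\ge3$ and that each element of $X$ is in at most $\beta2^r$ triangles. Let $(H,S,A)$ be a split of $X$. In Lemma~\ref{split} we have $\tau\le2\beta\alpha$, so
\[b\ge\frac{\alpha-2\beta}{1-\alpha}>\frac13-\frac83\beta>0.33.\]

Let $C$ be a shortest odd circuit of $S$, of size $2m+1$. For each $s\in S$, the set $A$ contains at most $\beta2^r$ pairs $\{x,x+s\}$. We can therefore make $A$ into a $C$-stable set by deleting at most $(2m+1)\beta2^r$ elements, and Lemma~\ref{stable} gives
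\[b\le\tfrac12(1-p_m)+(4m+2)\beta.\]
If $m\le2$, then $b\le\tfrac5{16}+10\beta<0.33$, which is false. So $m\ge3$, and $a\le(2m+1)4^{-m}$ by Theorem~\ref{geelen}. Hence $\alpha\le\tfrac14-\delta_m+(2m+1)\beta$, and~\eqref{dense} gives $\delta_m<2m\beta$. As $\beta\le10^{-4}$, this rules out $m=3$. Lemma~\ref{delta} then gives $\beta>1/(32m^{3/2})$, whence $m>40$ and
\[\tfrac12a\le(2m+1)2^{-2m-1}<\frac1{1024m^3}<\beta^2.\]

Finally, fix $s\in S$. Of the $2^{r-2}$ pairs $\{x,x+s\}$ that partition $H$, at most $\beta2^r$ lie in $A$, so $b\le\tfrac12+2\beta$. Thus $\alpha=\tfrac12(a+b)<\tfrac14+\beta+\beta^2$, contradicting~\eqref{dense}.
\end{proof}

Enlarging the Hamming ball in the construction of~[\ref{gn}] gives the matching examples.

\begin{lemma}\label{robustlower}
Let $0<\eps<\beta<\tfrac14$ and let $c\ge1$ be an integer. For each sufficiently large $r$ there is a simple rank-$r$ binary matroid $M$ with $|M|\ge\left(\tfrac14+\eps\right)2^r$ and $\chi(M)>c$, each of whose elements is in fewer than $\beta2^r$ triangles.
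\end{lemma}
\begin{proof}
Let $n=r-1$ and fix $\gamma$ with $\eps<\gamma<\beta$. By the central limit theorem there is a constant $\lambda>0$ such that the set $A$ of vectors in $\GF(2)^n$ of weight at most $\tfrac n2+\lambda\sqrt n$ has density $\tfrac12+2\gamma+o(1)$. Let $S$ be the set of vectors of weight at least $n-c$, and let $M$ be the matroid on $(\{0\}\times S)\cup(\{1\}\times A)$. It has rank $r$ and density $\tfrac14+\gamma+o(1)$. As in Lemma~\ref{construction}, every subspace of codimension at most $c$ in $\GF(2)^n$ meets $S$, so $\chi(M)>c$.

For $n>3c$ the set $S$ has no triangle. An element of $\{1\}\times A$ is in at most $|S|=o(2^r)$ triangles. If $s\in S$ and $x,x+s\in A$, then the weight of $x$ lies between $\tfrac n2-\lambda\sqrt n-c$ and $\tfrac n2+\lambda\sqrt n$. There are $(4\gamma+o(1))2^n$ vectors in this range, so $(0,s)$ is in at most $(\gamma+o(1))2^r$ triangles.
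\end{proof}

\section{Projective geometries}

We prove Theorem~\ref{pg} by passing to hyperplanes until we reach the triangle-free case. The counting in Lemma~\ref{counting} and the use of cones follow Tidor~[\ref{tidor}] and Campbell~[\ref{campbell}]. The main new step is Lemma~\ref{fano}, which deals with matroids such as $M(K_5)$ that have no suitable hyperplane.

In this section $t\ge3$, the space $V$ has dimension $r\ge t+5$, and $X\subseteq V\setminus\{0\}$ is $\PG(t-1,2)$-free. Let $Y=V\setminus X$, so $0\in Y$. For $B\subseteq V$, write $\nm B=|B|/2^{r-t}$. We call $X$ \emph{irreducible} if $X\cap H$ has a $\PG(t-2,2)$-restriction for every hyperplane $H$ of $V$.

For $v\in X$, the \emph{cone} $X_v$ is the set of points of $V/\langle v\rangle$ both of whose preimages are in $X$. It is $\PG(t-2,2)$-free, since a $\PG(t-2,2)$-restriction would lift, together with $v$, to a $\PG(t-1,2)$-restriction of $X$. The complement of $X_v$ has the same density as $Y\cup(Y+v)$.

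\begin{lemma}\label{counting}
If $X$ is irreducible, then
\begin{enumerate}[(i)]
\item $\nm{Y\setminus W}\ge2-2^{1-j}$ for each subspace $W$ of codimension $j\ge1$, and
\item some $v\in X$ satisfies $\nm{Y\cup(Y+v)}\le(2-2^{1-t})\nm Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each hyperplane $H$ contains a $(t-1)$-dimensional subspace $L\subseteq X\cup\{0\}$. As $X$ is $\PG(t-1,2)$-free, each of the $2^{r-t}$ cosets of $L$ outside $H$ meets $Y$, so $\nm{Y\setminus H}\ge1$. A vector outside $W$ avoids exactly $2^{j-1}$ of the $2^j-1$ hyperplanes containing $W$, and (i) follows by summing over these hyperplanes.

Let $y$ be the density of $Y$. By (i), we have $\wh Y(\xi)\le y-2^{1-t}$ for all $\xi\ne0$. Therefore
\begin{align*}
\ev_{v,x}1_X(v)1_Y(x)1_Y(x+v)&=y^2-\sum_\xi\wh Y(\xi)^3\\
&\ge y^2-y^3-(y-2^{1-t})y(1-y)\\
&=2^{1-t}y(1-y).
\end{align*}
So $Y\cap(Y+v)$ has density at least $2^{1-t}y$ for some $v\in X$, giving (ii).
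\end{proof}

\begin{lemma}\label{fano}
If $t=3$, the set $X$ is irreducible, and $\nm Y\le\tfrac{99}{32}$, then $\nm Y\ge3$ and $\chi(X)\le3$.
\end{lemma}
\begin{proof}
Let $v$ be given by Lemma~\ref{counting}(ii). The cone $X_v$ is triangle-free, and its complement has density at most $\tfrac18\cdot\tfrac74\cdot\tfrac{99}{32}<\tfrac{11}{16}$. By Theorem~\ref{gs}, some hyperplane of $V$ that contains $v$ is contained in $Y\cup(Y+v)$, so at least half of its elements are in $Y$. Choose a hyperplane $W$ with $\nm{Y\cap W}$ maximum. Since $\nm W=4$, this observation and Lemma~\ref{counting}(i) allow us to write
\[\nm{Y\cap W}=2+\omega,\qquad\nm{Y\setminus W}=1+\zeta,\]
where $\omega,\zeta\ge0$ and $\omega+\zeta\le\tfrac3{32}$. In particular $\nm Y\ge3$.

Suppose that $\chi(X)\ge4$. Let $K=X\cap W$, and let $Z\subseteq W$ be a translate of $Y\setminus W$. From now on, densities and Fourier transforms are taken in $W$. The density of $K$ is $\kappa=\tfrac14(2-\omega)$, and that of $Z$ is $\tfrac14(1+\zeta)$. Since $X$ is $\PG(2,2)$-free,
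\begin{equation}\label{meets}
\text{$Z$ meets each coset in $W$ of the span of each triangle of $K$.}
\end{equation}

For nonzero $\xi\in W^*$ with kernel $W_\xi$, let
\begin{align*}
d(\xi)&=-4\wh K(\xi)=2\nm{Y\cap W_\xi}-(2+\omega),\\
e(\xi)&=4\wh Z(\xi)=2\nm{Z\cap W_\xi}-(1+\zeta).
\end{align*}
Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{\xi\ne0}d(\xi)^2\le4,\qquad\sum_{\xi\ne0}e(\xi)^2=(1+\zeta)(3-\zeta)<3.2.
\end{equation}
The two hyperplanes of $V$ other than $W$ that contain $W_\xi$ meet $Y$ in sets of measure $\tfrac12(3+\omega+\zeta+d(\xi)\pm e(\xi))$. So the choice of $W$ gives
\begin{equation}\label{de}
d(\xi)+|e(\xi)|\le1+\omega-\zeta.
\end{equation}
Let $\Lambda$ be the set of nonzero $\xi\in W^*$ for which $K\cap W_\xi$ is triangle-free.

\begin{claim}\label{spectrum}
We have $|e(\xi)|\le\zeta$ for each nonzero $\xi\notin\Lambda$, and $\sum_{\xi\in\Lambda}e(\xi)^2\le\tfrac{16}9-16\zeta$.
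\end{claim}
\begin{proof}[Proof of claim:]
If $K\cap W_\xi$ contains a triangle, then~\eqref{meets} shows that $\nm{Z\cap W_\xi}$ and $\nm{Z\setminus W_\xi}$ are both at least $\tfrac12$. Hence $|e(\xi)|\le\zeta$.

Let $\xi\in\Lambda$. Since $\chi(K\cap W_\xi)\ge\chi(X)-2\ge2$, Theorem~\ref{gs} gives $|K\cap W_\xi|\le\tfrac5{16}|W_\xi|$, that is, $\nm{Y\cap W_\xi}\ge\tfrac{11}8$. Thus $d(\xi)\ge\tfrac34-\omega\ge\tfrac{21}{32}$, and~\eqref{de} yields
\[|e(\xi)|\le\tfrac14+2\omega-\zeta\le\tfrac7{16}-3\zeta\le\left(\tfrac23-\tfrac{32}7\zeta\right)d(\xi).\]
For $0\le\zeta\le\tfrac3{32}$ we have $\left(\tfrac23-\tfrac{32}7\zeta\right)^2\le\tfrac49-4\zeta$, so the claim follows from~\eqref{parseval}.
\end{proof}

Let $\tau=\ev_{x,y}1_K(x)1_K(y)1_K(x+y)$. By~\eqref{parseval} and~\eqref{de},
\[\tau=\kappa^3-\tfrac1{64}\sum_{\xi\ne0}d(\xi)^3\ge\left(\tfrac{61}{128}\right)^3-\tfrac1{16}\cdot\tfrac{35}{32}>\tfrac1{26}.\]
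Define $g(x)=\tau^{-1}1_K(x)\ev_y1_K(y)1_K(x+y)$. This is the probability density of a uniformly random element of a uniformly random triangle of $K$. Each $\xi\in W^*$ vanishes on at least one element of each triangle, so $\wh g(\xi)\ge-\tfrac13$. Also $0\le g\le\kappa/\tau<13$ and $\ev g=1$, so $\sum_{\xi\ne0}\wh g(\xi)^2\le12$.

\begin{claim}\label{overlap}
$-\sum_{\xi\ne0}e(\xi)^2\wh g(\xi)\ge(1+\zeta)^2-\tfrac{16}3\zeta$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $T$ be a triangle of $K$. For each coset $P$ in $W$ of the span of $T$, let $j_P=|Z\cap P|$. By~\eqref{meets} we have $1\le j_P\le4$, and the average of $j_P$ is $1+\zeta$. Hence
\[\sum_{x\in T}|Z\cap(Z+x)|=\sum_Pj_P(j_P-1)\le4\sum_P(j_P-1)=\zeta|W|.\]
Averaging over $T$, we obtain
\[\sum_\xi\wh Z(\xi)^2\wh g(\xi)=\ev_{x,y}g(x)1_Z(y)1_Z(x+y)\le\tfrac13\zeta.\]
Multiply by $16$ and separate the term $\xi=0$.
\end{proof}

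We now bound the sum in Claim~\ref{overlap} from above. On $\Lambda$ we use $\wh g\ge-\tfrac13$, and elsewhere we use $|e|\le\zeta$ and the Cauchy--Schwarz inequality. By Claim~\ref{spectrum} and~\eqref{parseval},
\[(1+\zeta)^2-\tfrac{16}3\zeta\le\tfrac13\left(\tfrac{16}9-16\zeta\right)+\zeta\sqrt{3.2\cdot12}.\]
So $1+2\zeta\le\tfrac{16}{27}+6.2\zeta$. This forces $\zeta>0.097>\tfrac3{32}$, a contradiction.
\end{proof}

\begin{lemma}\label{reduce}
If $t\ge4$ and $\nm Y\le\tfrac{99}{32}$, then $X$ is not irreducible.
\end{lemma}
\begin{proof}
We argue by induction on $t$. Suppose that $X$ is irreducible, and let $v$ be given by Lemma~\ref{counting}(ii). The cone $X_v$ is a $\PG(t-2,2)$-free set in a space of dimension $r-1$. Its complement has at most $(1-2^{-t})\nm Y\,2^{(r-1)-(t-1)}$ elements. The coefficient $(1-2^{-t})\nm Y$ is at most $\tfrac{99}{32}$, and is less than $3$ when $t=4$. By Lemma~\ref{fano} if $t=4$, and by induction otherwise, $X_v$ is not irreducible with respect to $t-1$.

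Hence there is a hyperplane $H$ of $V$ containing $v$ such that $X'=X_v\cap(H/\langle v\rangle)$ is $\PG(t-3,2)$-free. By Lemma~\ref{counting}(i), the complement of $X'$ in $H/\langle v\rangle$ has density at most
\[\frac{2|Y\cap H|}{|H|}\le(\nm Y-1)2^{2-t}<\tfrac{11}4\cdot2^{2-t}.\]
Theorem~\ref{gs}, with $n=t-2$, gives $\chi(X')\le t-3$. So $V$ has a subspace $W$ of codimension $t-2$ with $v\in W\subseteq Y\cup(Y+v)$. Then $\nm{Y\cap W}\ge2$, while $\nm{Y\setminus W}\ge\tfrac32$ by Lemma~\ref{counting}(i). This contradicts $\nm Y\le\tfrac{99}{32}$.
\end{proof}

It remains to deduce Theorem~\ref{pg}. For $t\ge2$ and $r\ge t+5$, let $m=m(r-t+2)$ and
\[E_{t,r}=\left\{(u,x)\in\GF(2)^{t-2}\times\GF(2)^{r-t+2}: u\ne0\text{ or }x\in N_{m,r-t+2}\right\}.\]

\begin{proof}[Proof of Theorem~\ref{pg}]
The set $E_{t,r}$ has rank $r$, and its complement has $(3+4\delta_m)2^{r-t}$ elements. Every $t$-dimensional subspace meets $\{u=0\}$ in dimension at least $2$, and every subspace disjoint from $E_{t,r}$ lies in $\{u=0\}$. By Lemma~\ref{construction}, the set $E_{t,r}$ is therefore $\PG(t-1,2)$-free and has critical number at least $t+1$.

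Conversely, let $X\subseteq V\setminus\{0\}$ be $\PG(t-1,2)$-free, where $\dim V=r$. Suppose that $\chi(X)\ge t+1$ and that $Y=V\setminus X$ has at most $(3+4\delta_m)2^{r-t}$ elements. We show by induction on $t$ that some linear isomorphism maps $X$ onto $E_{t,r}$; this gives both the bound and the uniqueness. The case $t=2$ is Theorem~\ref{main}.

Let $t\ge3$. Since $3+4\delta_m\le\tfrac{99}{32}$, Lemmas~\ref{fano} and~\ref{reduce} give a hyperplane $H$ such that $X\cap H$ is $\PG(t-2,2)$-free. We have $\chi(X\cap H)\ge t$, and replacing $(t,r)$ by $(t-1,r-1)$ changes neither $m$ nor $2^{r-t}$. By induction, $X\cap H$ is a linear image of $E_{t-1,r-1}$. Thus $|Y\cap H|=(3+4\delta_m)2^{r-t}\ge|Y|$, so $X$ contains every vector outside $H$. Hence $X$ is a linear image of $E_{t,r}$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

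\item\label{aes}
B. Andr\'asfai, P. Erd\H os, V.T. S\'os,
On the connection between chromatic number, maximal clique and minimal degree of a graph,
Discrete Math. 8 (1974), 205--218.

\item\label{bw}
A.A. Bruen, D.L. Wehlau,
Long binary linear codes and large caps in projective space,
Des. Codes Cryptogr. 17 (1999), 37--60.

\item\label{campbell}
R. Campbell,
Dense $\PG(n-1,2)$-free binary matroids,
arXiv:1605.06546.

\item\label{cgn}
R. Campbell, J. Geelen, P. Nelson,
On the structure of dense triangle-free binary matroids,
arXiv:1504.00040.

\item\label{dt}
A.A. Davydov, L.M. Tombak,
Quasiperfect linear binary codes with distance 4 and complete caps in projective geometry,
Problems Inform. Transmission 25 (1989), 265--275.

\item\label{frankl}
P. Frankl,
A stability result for families with fixed diameter,
Combin. Probab. Comput. 26 (2017), 506--516.

\item\label{geelen1}\label{geelenref}
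J. Geelen,
A geometric version of the Andr\'asfai-Erd\H os-S\'os theorem,
arXiv:1401.5769. (Theorems~\ref{geelen} and~\ref{gs} above appear there as Theorems~1.1 and~1.3.)

\item\label{gn}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
arXiv:1406.2588.

\item\label{gs1}
P. Govaerts, L. Storme,
The classification of the smallest nontrivial blocking sets in $\PG(n,2)$,
J. Combin. Theory Ser. A 113 (2006), 1543--1548.

\item\label{green}
B. Green,
Finite field models in additive combinatorics,
Surveys in Combinatorics 2005, Cambridge University Press, Cambridge (2005), 1--27.

\item\label{jin}
G. Jin,
Triangle-free four-chromatic graphs,
Discrete Math. 145 (1995), 151--170.

\item\label{kleitman}
D.J. Kleitman,
On a combinatorial conjecture of Erd\H os,
J. Combin. Theory 1 (1966), 209--214.

\item\label{oxley}
J.G. Oxley,
Matroid Theory,
Oxford University Press, New York (2011).

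\item\label{sanders}
T. Sanders,
Green's sumset problem at density one half,
arXiv:1003.5649.

\item\label{tv}
T. Tao, V.H. Vu,
Additive Combinatorics,
Cambridge University Press, Cambridge (2006).

\item\label{tidor}
J. Tidor,
Dense binary $PG(t-1,2)$-free matroids have critical number $t-1$ or $t$,
arXiv:1508.07278.

\end{list}
\end{document}
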